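\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}

\title{\bf Nilpotent Group C*--Algebras:\\ Subquotients and Dimension}
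\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a connected, simply connected nilpotent Lie group and let
$C^*(G)$ be its group C*--algebra. It is shown that $\dim G$ is the
maximal length of a chain of subquotients of $C^*(G)$ along which the
product of the index maps is rationally nonzero. The chains starting at
a given primitive ideal determine the dimension of the corresponding
coadjoint orbit. So these dimensions are Morita invariants. The proof
rests on a natural isomorphism between the K--theory of any subquotient
and that of the underlying union of orbits. This isomorphism also
implies that every subquotient with continuous trace has vanishing
Dixmier--Douady class. It thereby proves a conjecture of Raeburn and
Rosenberg for all nilpotent Lie groups. \\[3mm]
{\bf Keywords:} \ nilpotent Lie group, group C*--algebra, ideal,
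coadjoint orbit, Morita equivalence, continuous trace,
Dixmier--Douady class
\end{abstract}

\section{Introduction}

In \cite{Bu} Buchholz showed that the resolvent algebra of the canonical
commutation relations remembers the dimension of the underlying
symplectic space. He labels the primitive ideals by linear data and
considers the maximal length of a chain of such ideals. This length is
bounded from above by a geometric quantity which changes at each step,
and the bound is attained by a flag of subspaces. Here we carry this
idea over to the C*--algebras of nilpotent Lie groups. Working it out
leads to the solution of two problems about these algebras.

We begin by describing the problems. Let $G$ be a connected, simply
connected nilpotent Lie group with Lie algebra $\fg$. By the work of
Kirillov and Brown \cite{Ki,Br}, the primitive ideal space of $C^*(G)$
is the space $\fg^*/G$ of coadjoint orbits. The first problem is whether
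$C^*(G)$ determines the dimension of $G$ and of its orbits. These
numbers have no evident algebraic meaning, since all orbits of positive
dimension give the same simple quotient, the compact operators. The
parity of $\dim G$ follows from Connes' Thom isomorphism \cite{Co}.
Belti\c{t}\u{a} and Belti\c{t}\u{a} \cite{BeBe} recovered the codimension
of the generic orbits, and they recovered the group itself in special
cases, among them the Heisenberg groups and all groups of dimension at
most five. They also raised the issue of whether
$\dim \fg/[\fg,\fg]$ is a Morita invariant, calling a group ``type RR''
if this is so. They verified it for certain classes, such as the groups
whose orbits are all flat.

The second problem concerns the subquotients of $C^*(G)$ which have
continuous trace. Such an algebra is fixed up to Morita equivalence by
its spectrum $Y$ and its Dixmier--Douady class in $H^3(Y,\Z)$. For
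solvable Lie groups this class can be nonzero. A conjecture going back
to Raeburn and Rosenberg \cite{RaRo} predicts that for nilpotent $G$ it
always vanishes. Lipsman and Rosenberg proved this for two--step groups
\cite{LiRo}. Belti\c{t}\u{a}, Belti\c{t}\u{a} and Ludwig \cite{BeBeLu}
proved it for uncountable families of three--step groups and for a
sequence of groups of arbitrarily high step. For general $G$ they
established the triviality of the subquotients in one particular
composition series. To our knowledge the conjecture has remained open
beyond such cases.

The invariant of \cite{Bu} cannot be used as it stands, because every
primitive ideal of $C^*(G)$ is maximal. We therefore replace inclusions
of primitive ideals by extensions of subquotients, and we call a chain
essential if the product of its index maps is rationally nonzero. The
argument then has the same two halves as in \cite{Bu}. Each step raises
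a cohomological degree by one, which bounds the length by $\dim G$, and
a flag of ideals of $\fg$ produces a chain of that length. To carry this
out we show that every subquotient has the same K--theory as the
corresponding subset of $\fg^*$, compatibly with all index maps
(Theorem~\ref{Thom}). It follows that $\dim G$ and the dimensions of all
orbits are Morita invariants, and that every $G$ is of type RR
(Theorems~\ref{Length} and \ref{Morita}). The same comparison yields the
conjecture of Raeburn and Rosenberg for every nilpotent $G$
(Theorem~\ref{RR}).

Several of our tools are well known. The deformation of $C_0(\fg^*)$
into $C^*(G)$ was studied by Rieffel \cite{Ri}, and it is an instance of
the variable groups of Leptin and Ludwig \cite{LeLu}. Its relation to
the Thom isomorphism for the full algebra goes back to \cite{ENN,Ni};
for the ideal of flat orbits see \cite{GoKu}. Higson \cite{Hi} analyzed
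a related deformation one subquotient at a time, and fibrewise vanishing
arguments like Lemma~\ref{Fibre} appear in \cite{CEN}. What is added
here is the comparison for arbitrary subquotients, together with its
consequences.

The article is organized as follows. Sect.~\ref{Facts} collects the
known results which we use. In Sect.~\ref{Classical} we compare the
subquotients of $C^*(G)$ with their commutative counterparts.
Sect.~\ref{Chains} introduces the chains and computes their length, and
Sect.~\ref{Trace} treats the subquotients with continuous trace. We end
with some comments on the scope of the results.

\section{Group algebras -- definitions and facts}
\label{Facts}

All C*--algebras in this article are separable. The ideals of a
C*--algebra $\cA$ correspond to the open subsets of its primitive ideal
space $\Prim\cA$. Its subquotients $\cA(Y)$ correspond to the locally
closed subsets $Y$. If $Y'$ is relatively open in $Y$, there is an
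extension
\begin{equation}\label{Ext}
0 \longrightarrow \cA(Y') \longrightarrow \cA(Y) \longrightarrow
\cA(Y\setminus Y') \longrightarrow 0 \, ,
\end{equation}
cf.\ \cite{MeNe}. We refer to both connecting maps in its six--term
sequence as index maps.

Let $G$ be a connected, simply connected nilpotent Lie group of
dimension~$n$. We write $g\cdot\ell$ for the coadjoint action on
$\fg^*$, $\cO_\ell$ for the orbit of $\ell$, and
$q:\fg^*\to\fg^*/G$ for the quotient map, which is open. The radical of
the form $B_\ell(X,X')\doteq\ell([X,X'])$ is the Lie algebra $\fg_\ell$
of the stabilizer of $\ell$. The forms $B_\ell$ define a symplectic
structure on each orbit. The irreducible representation associated with
$\ell$ is denoted by $\pi_\ell$. For the following facts see
\cite{Ki,Br} and \cite[Ch.~2 and 4]{CoGr}.

\begin{pro}\label{Orbit}
\begin{itemize}
\item[(i)] The map $\cO_\ell\mapsto\ker\pi_\ell$ is a homeomorphism of
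$\fg^*/G$ onto $\Prim C^*(G)$. The range of $\pi_\ell$ is the algebra of
compact operators on a Hilbert space whose dimension is one if $\cO_\ell$
is a point, and infinite otherwise.
\item[(ii)] If $\phi:\fh\to\fg$ is a surjective homomorphism of nilpotent
Lie algebras, then $\pi_\ell\circ\phi\simeq\pi_{\ell\circ\phi}$. If
$\eta\in\fg^*$ vanishes on $[\fg,\fg]$, then
$\pi_\ell\otimes e^{i\eta}\simeq\pi_{\ell+\eta}$.
\item[(iii)] Let $\fn\subset\fg$ be an ideal of codimension one with
group $N$, and let $p:\fg^*\to\fn^*$ be the restriction map. The kernel
of $\pi_\ell|_N$ in $C^*(N)$ is the intersection of the kernels of the
representations $\pi_{\ell'}$ with $\ell'\in p(\cO_\ell)$.
\end{itemize}
\end{pro}

A subset $M\subseteq\fg^*$ is called \emph{admissible} if it is
$G$--invariant and locally closed. It is then the difference of the
closed invariant sets $\overline{M}$ and $\overline{M}\setminus M$. So
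the subquotients of $C^*(G)$ are precisely the algebras
\[
\cA_M \doteq C^*(G)(q(M)) \, , \qquad M \ \mbox{admissible} \, .
\]

We fix a basis $X_1,\dots,X_n$ of $\fg$ such that $X_1,\dots,X_j$ span an
ideal for each~$j$, and we use the coordinates $\ell_j\doteq\ell(X_j)$ on
$\fg^*$. The next statement summarizes results of Chevalley, Rosenlicht
and Pukanszky, cf.\ \cite[Sect.~3.1]{CoGr}.

\begin{pro}\label{Param}
\begin{itemize}
\item[(i)] For each orbit $\cO$ there are a set
$e\subseteq\{1,\dots,n\}$ with $\dim\cO$ elements and polynomials $P_j$,
$j\notin e$, such that $P_j$ depends only on the $\ell_i$ with $i\in e$,
$i<j$, and
\[
\cO=\{\ell\in\fg^* : \ell_j=P_j(\ell) \ \mbox{for all} \ j\notin e\} \, .
\]
In particular, $\cO$ is a closed submanifold diffeomorphic to some
$\R^{2d}$.
\item[(ii)] There are invariant open sets
$\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_r=\fg^*$ and
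continuous maps $c_k:U_k\setminus U_{k-1}\to\R^n$ whose nonempty fibres
are exactly the orbits in $U_k\setminus U_{k-1}$.
\end{itemize}
\end{pro}

For a locally compact space $M$ we put $K^*(M)\doteq K_*(C_0(M))$, and
$H^*_c(M,\Q)$ denotes \v{C}ech cohomology with compact supports. A
C*--algebra is called \emph{K--trivial} if both of its K--groups vanish.
Besides the exactness and continuity of K--theory \cite{Bl}, we need two
facts.

\begin{pro}\label{KFacts}
\begin{itemize}
\item[(i)] For every continuous action of $\R$ on a C*--algebra $\cB$ one
has $K_*(\cB\rtimes\R)\cong K_{*+1}(\cB)$, cf.\ \cite{Co}.
\item[(ii)] The Chern character is a natural isomorphism of
$K^*(M)\otimes\Q$ onto $H^*_c(M,\Q)$. Up to signs, it carries the index
maps into the connecting maps of cohomology, which raise the degree by
one. If $M$ is locally closed in $\R^n$, then $H^k_c(M,\Q)=0$ for $k>n$.
\end{itemize}
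\end{pro}

\section{Subquotients and the classical limit}
\label{Classical}

In this section we compare $\cA_M$ with $C_0(M)$ for an arbitrary
admissible set~$M$. The two algebras are connected by turning off the Lie
bracket.

For $t\in[0,1]$, let $\fg_t$ be the vector space $\fg$ with the bracket
$t[\,\cdot\,,\,\cdot\,]$. Let $G_t$ be the same space with the
corresponding Baker--Campbell--Hausdorff product. Lebesgue measure is a
Haar measure on each $G_t$. One has $G_1=G$ and, by Fourier
transformation, $C^*(G_0)=C_0(\fg^*)$. An element $X\in G_t$ acts on
$\fg^*$ as $\exp(tX)\in G$ does. Hence \emph{the coadjoint orbits of
$G_t$ are those of $G$ if $t>0$}, and they are points if $t=0$.

\begin{defi}
The algebra $\cD=\cD_\fg$ is the completion of
$C_c([0,1]\times\fg)$, equipped at each $t$ with the convolution and
involution of $G_t$, in the norm
$\|f\|\doteq\sup_t\|f(t,\cdot)\|_{C^*(G_t)}$.
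\end{defi}

The functions in $C([0,1])$ act as central multipliers of $\cD$, and the
fibre of $\cD$ at $t$ is $C^*(G_t)$. Indeed, the norm of $f$ in this
fibre is at least $\|f(t,\cdot)\|_{C^*(G_t)}$ and at most
$\limsup_{s\to t}\|f(s,\cdot)\|_1=\|f(t,\cdot)\|_1$. So it is the largest
C*--norm on $C_c(G_t)$ which is dominated by the $L^1$--norm. The
irreducible representations of $\cD$ are therefore the representations
$\pi_{t,\ell}$ of the groups $G_t$ associated with the points
$\ell\in\fg^*$.

\begin{lem}\label{Top}
The map $[0,1]\times\fg^*\to\Prim\cD$,
$(t,\ell)\mapsto\ker\pi_{t,\ell}$, is continuous, open and surjective.
Its fibres are the sets $\{t\}\times G_t\cdot\ell$.
\end{lem}

\begin{proof}
We realize all $G_t$ as quotients of a single group. Let $\ff$ be the
free nilpotent Lie algebra generated by the vector space $\fg$, of the
same step as $\fg$, and let $F$ be its group. Write $\ff=\fg\oplus\fc$
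with $\fc\doteq[\ff,\ff]$. The identity of $\fg$ extends to surjective
homomorphisms $\phi_t:\ff\to\fg_t$, which depend polynomially on $t$. In
exponential coordinates the induced maps $C^*(F)\to C^*(G_t)$ are given
by
\[
(\phi_*f)(t,X)\doteq\int_\fc f(t,X-\phi_t(C)+C)\,dC \, , \qquad
f\in C_c([0,1]\times\ff) \, .
\]
So $\phi_*$ extends to a homomorphism $C([0,1],C^*(F))\to\cD$. It is
surjective, since $h\in C_c([0,1]\times\fg)$ is the image of the function
$(t,X+C)\mapsto h(t,X+\phi_t(C))\,\rho(C)$, where $\rho\in C_c(\fc)$ has
integral one.

By Proposition~\ref{Orbit}(i),(ii), $\Prim\cD$ is thereby identified
with the image in $[0,1]\times\ff^*/F$ of the set
\[
\Sigma\doteq\{(t,\ell\circ\phi_t) : t\in[0,1] \, , \ \ell\in\fg^*\} \, .
\]
The map $\ell\mapsto\ell\circ\phi_t$ sends $G_t$--orbits onto
$F$--orbits. Thus $\Sigma$ is invariant, and the quotient map remains open
when restricted to it. Finally, $(t,\ell)\mapsto(t,\ell\circ\phi_t)$ is a
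homeomorphism onto $\Sigma$, its inverse being given by restriction to
$\fg\subseteq\ff$.
\end{proof}

Consequently, for any interval $J\subseteq[0,1]$ and any admissible $M$,
the set $J\times M$ determines a subquotient $\cD(J\times M)$. In
particular,
\begin{equation}\label{Ends}
\cD(\{0\}\times M)=C_0(M) \, , \qquad \cD(\{1\}\times M)=\cA_M \, .
\end{equation}
We want to show that $\cD(J\times M)$ is K--trivial if $J$ is half--open.
The following standard lemma reduces this task to single orbits.

\begin{lem}\label{Fibre}
Let $\cB$ be a C*--algebra and let $c:\Prim\cB\to\R^m$ be continuous. If
$\cB(c^{-1}(x))$ is K--trivial for all $x\in\R^m$, then $\cB$ is
K--trivial.
\end{lem}

\begin{proof}
By induction on the number of coordinates it suffices to treat $m=1$.
Put $\cB_I\doteq\cB(c^{-1}(I))$. Suppose that $I$ is a compact interval
and that $\xi\in K_*(\cB_I)$ is nonzero. The fibre over the midpoint of
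$I$ is K--trivial. By the Mayer--Vietoris sequence, the restriction of
$\xi$ to one of the two closed halves of $I$ is therefore nonzero.
Iterating, we obtain intervals $I_k$ shrinking to a point $x$ such that
$\xi$ is nonzero on each of them. But $\cB_{\{x\}}$ is the inductive
limit of the $\cB_{I_k}$ and is K--trivial, a contradiction. So $\cB_I$
is K--trivial for compact intervals. Removing the end points, the same
holds for bounded open intervals. The corresponding ideals have the
inductive limit $\cB$.
\end{proof}

\begin{pro}\label{Vanish}
Let $J=[0,1)$ or $J=(0,1]$. Then $\cD_\fg(J\times M)$ is K--trivial for
every admissible set $M\subseteq\fg^*$.
\end{pro}

\begin{proof}
We proceed by induction on $n=\dim\fg$. If $n=0$, the algebra is $C_0(J)$
or zero. Let $n>0$, let $\fn$ be the ideal spanned by
$X_1,\dots,X_{n-1}$, and let $p:\fg^*\to\fn^*$ be the restriction map.
The proof has three steps.

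First, let $M=p^{-1}(C)$, where $C\subseteq\fn^*$ is closed and
$G$--invariant. One has $G_t=N_t\rtimes\R$, where $s\in\R$ acts on
$N_t=\fn$ by $e^{st\ad X_n}$. These automorphisms define a continuous
action of $\R$ on $\cD_\fn$, and
\[
\cD_\fg\cong\cD_\fn\rtimes\R \, .
\]
For both sides are completions of $C_c([0,1]\times\fn\times\R)$, and on
both sides the norm is the supremum over $t$ of the norms in
$C^*(N_t)\rtimes\R=C^*(G_t)$. Now let $W\subseteq\fn^*$ be open and
$G$--invariant. The ideal $\cD_\fn(J\times W)$ is stable under the
action. The representation $\pi_{t,\ell}$ annihilates
$\cD_\fn(J\times W)\rtimes\R$ iff its restriction to $\cD_\fn$
annihilates $\cD_\fn(J\times W)$. By Proposition~\ref{Orbit}(iii) this
happens iff $(t,p(\ell))\notin J\times W$. Hence
$\cD_\fn(J\times W)\rtimes\R=\cD_\fg(J\times p^{-1}(W))$. We apply this
to $W=\fn^*$ and $W=\fn^*\setminus C$ and pass to the quotient, obtaining
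\[
\cD_\fg(J\times M)\cong\cD_\fn(J\times C)\rtimes\R \, .
\]
This algebra is K--trivial by the induction hypothesis and
Proposition~\ref{KFacts}(i).

Second, let $\cO$ be an orbit, described as in
Proposition~\ref{Param}(i). The set $p(\cO)$ is defined by the equations
with $j<n$, so it is closed. By the first step,
$\cB\doteq\cD_\fg(J\times M)$ is K--trivial for $M\doteq p^{-1}(p(\cO))$.
If $n\in e$, then $M=\cO$ and we are done with this orbit. Let
$n\notin e$, and define $\eta\in\fg^*$ by $\eta(\fn)=0$, $\eta(X_n)=1$.
Since $\eta$ vanishes on $[\fg,\fg]$, the level sets of the continuous
function $\ell_n-P_n$ on $M$ are the orbits $\cO+r\eta$, $r\in\R$. This
function turns $\cB$ into a $C_0(\R)$--algebra with fibres
$\cB_r=\cD_\fg(J\times(\cO+r\eta))$.

The formula $(\theta_rf)(t,X)\doteq e^{ir\eta(X)}f(t,X)$ defines a
continuous action of $\R$ on $\cD_\fg$. By Proposition~\ref{Orbit}(ii)
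one has $\pi_{t,\ell}\circ\theta_r\simeq\pi_{t,\ell+r\eta}$. So the
action passes to $\cB$. If $\rho:\cB\to\cB_0$ denotes the quotient map,
then $\rho\circ\theta_r$ induces an isomorphism $\cB_r\to\cB_0$. Thus the
map sending $b\in\cB$ to the function $r\mapsto\rho(\theta_r(b))$ is a
$C_0(\R)$--linear homomorphism $\cB\to C_0(\R,\cB_0)$ which is bijective
on each fibre. It is therefore an isomorphism. Since $\cB$ is K--trivial,
so is $\cB_0=\cD_\fg(J\times\cO)$.

Third, let $M$ be arbitrary and put $M_k\doteq M\cap(U_k\setminus
U_{k-1})$, with $U_k$ as in Proposition~\ref{Param}(ii). By
Lemma~\ref{Top}, the map $c_k$ induces a continuous map from
$\Prim\cD_\fg(J\times M_k)$ to $\R^n$. The nonzero fibres are the
algebras $\cD_\fg(J\times\cO)$ with $\cO\subseteq M_k$. By the second
step and Lemma~\ref{Fibre}, $\cD_\fg(J\times M_k)$ is K--trivial. These
algebras are the successive quotients of a finite chain of ideals in
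$\cD_\fg(J\times M)$, and the statement follows from the six--term
sequence.
\end{proof}

We can now establish the comparison on which the rest of the article is
based.

\begin{teo}\label{Thom}
There are isomorphisms $\Theta_M:K^*(M)\to K_*(\cA_M)$, defined for all
admissible sets $M\subseteq\fg^*$, with the following property. If
$M'\subseteq M$ is invariant and relatively open, then $\Theta_{M'}$,
$\Theta_M$ and $\Theta_{M\setminus M'}$ intertwine the six--term
sequences of the extensions
\[
0\to C_0(M')\to C_0(M)\to C_0(M\setminus M')\to0 \quad\mbox{and}\quad
0\to\cA_{M'}\to\cA_M\to\cA_{M\setminus M'}\to0 \, .
\]
\end{teo}

\begin{proof}
By (\ref{Ends}) there are quotient maps $\varepsilon_0$ and
$\varepsilon_1$ from $\cD([0,1]\times M)$ onto $C_0(M)$ and $\cA_M$,
respectively. Their kernels are K--trivial by Proposition~\ref{Vanish},
so both maps induce isomorphisms in K--theory. Put
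$\Theta_M\doteq\varepsilon_{1*}\circ\varepsilon_{0*}^{-1}$. The maps
$\varepsilon_0$ and $\varepsilon_1$ are morphisms from the extension
(\ref{Ext}) for the pair $[0,1]\times M'\subseteq[0,1]\times M$ to the
two extensions in the statement. So the assertion follows from the
naturality of the six--term sequence.
\end{proof}

\section{Chains of subquotients and the dimension of $G$}
\label{Chains}

K--theory is graded only modulo two, so Theorem~\ref{Thom} does not by
itself recover any dimension. The missing information lies in the number
of index maps which can be composed. The following definition is modeled
on the chain length introduced in \cite[Sect.~3]{Bu}.

\begin{defi}
Let $\cA$ be a C*--algebra. A chain of length $m$ is a sequence
$Y_0,\dots,Y_m$ of locally closed subsets of $\Prim\cA$ such that, for
$i=1,\dots,m$, the sets $Y_{i-1}$ and $Y_i$ are disjoint, their union is
locally closed, and $Y_i$ is open in this union. Let
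$\partial_i:K_*(\cA(Y_{i-1}))\to K_{*+1}(\cA(Y_i))$ be the index maps of
the corresponding extensions. The chain is essential if
\[
\partial_m\circ\dots\circ\partial_1 \, : \,
K_*(\cA(Y_0))\otimes\Q\longrightarrow K_{*+m}(\cA(Y_m))\otimes\Q
\]
is nonzero, where the empty product is the identity. The supremum of the
lengths of all essential chains is denoted by $L(\cA)$. If $P$ is a
closed point of $\Prim\cA$, then $L(\cA,P)$ denotes the supremum over the
essential chains with $Y_0=\{P\}$.
\end{defi}

For the three--dimensional Heisenberg group, an essential chain is
formed by the trivial character, a half--line of characters, a
half--plane of characters, and the set of representations with positive
Planck constant. The general case is similar.

\begin{teo}\label{Length}
Let $G$ be a connected, simply connected nilpotent Lie group. Then
\begin{itemize}
\item[(i)] $L(C^*(G),\ker\pi_\ell)=\dim G-\dim\cO_\ell$ for all
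$\ell\in\fg^*$,
\item[(ii)] $L(C^*(G))=\dim G$.
\end{itemize}
\end{teo}

\begin{proof}
Given a chain, put $M_i\doteq q^{-1}(Y_i)$. By Theorem~\ref{Thom} and
Proposition~\ref{KFacts}(ii), the chain is essential iff for some $k$ the
product of the connecting maps
\[
H^k_c(M_0,\Q)\to H^{k+1}_c(M_1,\Q)\to\dots\to H^{k+m}_c(M_m,\Q)
\]
is nonzero. This requires $k+m\leq n$. Hence $L(C^*(G))\leq n$. If
$M_0=\cO_\ell$, then $k=\dim\cO_\ell$, since the orbit is a Euclidean
space. So $m\leq n-\dim\cO_\ell$ in this case.

Next we construct an essential chain of length $m\doteq n-\dim\cO_\ell$
which starts at $\cO_\ell$. In the notation of
Proposition~\ref{Param}(i), let $j_1>\dots>j_m$ be the indices not
contained in $e$, and let $h_i$ be the difference between the $j_i$--th
coordinate function and the polynomial $P_{j_i}$. The coordinates with
indices in $e$, together with $h_1,\dots,h_m$, define a homeomorphism of
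$\fg^*$ onto $\R^n$. Consider the flag
\[
\cO_\ell=F_0\subset F_1\subset\dots\subset F_m=\fg^* \, , \qquad
F_i\doteq\{h_{i+1}=\dots=h_m=0\} \, .
\]
For $i<m$, the set $F_i$ consists of the functionals which agree with
some element of $\cO_\ell$ on the ideal spanned by
$X_1,\dots,X_{j_{i+1}}$. So all $F_i$ are invariant. Since $G$ is
connected, both components of $F_i\setminus F_{i-1}$ are invariant as
well. Put
\[
M_0\doteq F_0 \, , \qquad M_i\doteq F_i\cap\{h_i>0\} \, , \quad
i=1,\dots,m \, .
\]
The set $M_{i-1}\cup M_i$ is open in the closed half--space
$F_{i-1}\cup M_i$, and $M_i$ is open in it. So the sets $q(M_i)$ form a
chain. By naturality, the index map from $K^*(M_{i-1})$ to
$K^{*+1}(M_i)$ is the product of the maps
\[
K^*(M_{i-1})\longrightarrow K^*(F_{i-1})\longrightarrow K^{*+1}(M_i) \, ,
\]
where the first is extension by zero and the second is the index map of
$F_{i-1}\cup M_i$. Closed half--spaces have vanishing K--theory, and
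$F_{i-1}\setminus M_{i-1}$ is such a half--space or is empty. So both maps
are isomorphisms. As $K^0(M_0)\cong\Z$, the chain is essential. This
proves~(i), and the choice $\ell=0$ completes the proof of~(ii).
\end{proof}

\begin{teo}\label{Morita}
Let $G$ and $H$ be connected, simply connected nilpotent Lie groups whose
C*--algebras are Morita equivalent. Then
\begin{itemize}
\item[(i)] $\dim G=\dim H$,
\item[(ii)] the induced homeomorphism $\fg^*/G\to\fh^*/H$ preserves the
dimension of every orbit,
\item[(iii)] $\dim\fg/[\fg,\fg]=\dim\fh/[\fh,\fh]$. Thus every $G$ is of
type RR in the sense of \cite{BeBe}.
\end{itemize}
\end{teo}

\begin{proof}
Morita equivalent separable C*--algebras are stably isomorphic, cf.\
\cite[Ch.~5]{RaWi}. Tensoring with the compact operators changes neither
the primitive ideal space nor the K--groups and index maps of the
subquotients. So the chain lengths are preserved, and (i) and (ii) follow
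from Theorem~\ref{Length}. By~(ii), the sets of zero--dimensional orbits
are homeomorphic. These are the vector spaces $(\fg/[\fg,\fg])^*$ and
$(\fh/[\fh,\fh])^*$, so (iii) follows from the invariance of domain.
\end{proof}

\section{Subquotients with continuous trace}
\label{Trace}

We turn to the conjecture of Raeburn and Rosenberg. The plan is to show
that the orbits in a subquotient with continuous trace carry a continuous
family of Bott classes. Theorem~\ref{Thom} converts this family into a
class of rank one, which forces the Dixmier--Douady class to vanish.

We recall some facts, cf.\ \cite[Ch.~10]{Di} and \cite[Ch.~5]{RaWi}. Let
$\cB$ be a C*--algebra with continuous trace and spectrum $Y$. Then $Y$
is a second countable, locally compact Hausdorff space. A
\emph{trivialization} over a closed set $F\subseteq Y$ is a continuous
field $E$ of nonzero Hilbert spaces over $F$, together with a
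$C_0(F)$--linear isomorphism $\cB(F)\cong\cK(E)$. Each point has a
compact neighborhood over which a trivialization exists. Any two
trivializations over $F$ become isomorphic after one of them is tensored
with a line bundle. The Dixmier--Douady class $\delta(\cB)$ vanishes iff
there is a trivialization over $Y$.

Let $F$ be compact, $\xi\in K_0(\cB(F))$ and $y\in F$. The \emph{rank}
$\rk_y\xi$ is the image of $\xi$ in $K_0(\cB(\{y\}))=\Z$. A
trivialization $E$ over $F$ turns $\xi$ into a virtual vector bundle
$\xi^E\in K^0(F)$ of the same rank. Using local trivializations, one sees
that $y\mapsto\rk_y\xi$ is always locally constant.

The next lemma is familiar from twisted K--theory if $Y$ is compact. We
include a proof since we need the noncompact case.

\begin{lem}\label{RankOne}
Suppose that for each compact $F\subseteq Y$ there is a class
$\xi_F\in K_0(\cB(F))$ which has rank one at all points, and that these
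classes are compatible with restriction. Then $\delta(\cB)=0$.
\end{lem}

\begin{proof}
Call a trivialization $E$ over a compact set $F$ normalized if the
determinant line bundle $\det\xi_F^E$ is trivial. For any line bundle
$\Lambda$ one has $\xi_F^{E\otimes\Lambda}=\xi_F^E\cdot[\Lambda]$. As the
rank is one, this gives
\[
\det\xi_F^{E\otimes\Lambda}\cong\det\xi_F^E\otimes\Lambda \, .
\]
So if there is a trivialization over $F$, there is a normalized one, and
it is unique up to isomorphism. Its restrictions to compact subsets are
again normalized.

Suppose that trivializations exist over compact sets $F$ and $F'$. The
normalized ones are isomorphic over $F\cap F'$, so they can be glued to a
trivialization over $F\cup F'$. Hence trivializations exist over all
compact sets. Choose compact sets $F_k$ which exhaust $Y$, each contained
in the interior of the next, and normalized trivializations $E_k$ over
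them. By uniqueness there are isomorphisms $E_{k+1}|_{F_k}\cong E_k$.
Gluing along them yields a trivialization over $Y$.
\end{proof}

From now on let $M\subseteq\fg^*$ be an admissible set such that
$\cB\doteq\cA_M$ has continuous trace, and let $Y\doteq q(M)$. We put
$\cO_y\doteq q^{-1}(y)$ for $y\in Y$ and $M_F\doteq q^{-1}(F)$ for
compact $F\subseteq Y$. By Theorem~\ref{Thom}, the map $\Theta_{\cO_y}$
is an isomorphism of $K^0(\cO_y)\cong\Z$ onto $\Z$, and
\begin{equation}\label{Rank}
\rk_y\Theta_{M_F}(\beta)=\Theta_{\cO_y}(\beta|_{\cO_y}) \, , \qquad
\beta\in K^0(M_F) \, , \ y\in F \, .
\end{equation}

In general, orbits may converge to an orbit of smaller dimension, or they
may pass several times near the same point. Relation (\ref{Rank})
excludes both possibilities inside $M$. The connection between such
behavior and multiplicities of limits of representations is known from
\cite{Lu,AKLSS}; the following proof does not use these results.

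\begin{pro}\label{Local}
Let $\ell\in M$, let $V$ be a linear complement of $\fg_\ell$ in $\fg$,
and let $V^\perp\subseteq\fg^*$ be its annihilator. There are an open
ball $V_0\subseteq V$ around $0$ and an open neighborhood $D$ of $\ell$
in $M\cap(\ell+V^\perp)$ such that
\begin{itemize}
\item[(i)] $\psi(X,\ell')\doteq\exp X\cdot\ell'$ maps $V_0\times D$
homeomorphically onto an open subset of $M$,
\item[(ii)] all orbits meeting $D$ have the dimension $2d\doteq\dim V$,
\item[(iii)] $q$ maps $D$ homeomorphically onto an open subset of $Y$.
\end{itemize}
\end{pro}

\begin{proof}
Let $y\doteq q(\ell)$. The tangent space of $\cO_y$ at $\ell$ is
$\fg_\ell^\perp$, which is complementary to $V^\perp$. So
$\psi:V\times(\ell+V^\perp)\to\fg^*$ has an invertible differential at
$(0,\ell)$, and $\ell$ is isolated in $\cO_y\cap(\ell+V^\perp)$. We can
therefore choose open balls $V_0\subseteq V$ around $0$ and
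$T\subseteq\ell+V^\perp$ around $\ell$ with the following properties: the
map $\psi$ is a diffeomorphism of $V_0\times T$ onto an open subset of
$\fg^*$; the form $B_{\ell'}$ is nondegenerate on $V$ for all
$\ell'\in T$; the set $\overline{T}\cap M$ is compact; and
$\overline{T}\cap\cO_y=\{\ell\}$.

The compact set $q((\overline{T}\setminus T)\cap M)$ does not contain
$y$. Since $Y$ is Hausdorff, there is a compact neighborhood $F$ of $y$
which is disjoint from it. Then
\[
C\doteq T\cap M_F=\overline{T}\cap M_F
\]
is compact. As $M_F$ is invariant, $\psi(V_0\times C)$ is open in $M_F$.
Let $b$ be a generator of $K^0(V_0)$, and let $\beta\in K^0(M_F)$ be the
extension by zero of the class $b\times1\in K^0(V_0\times C)$. The Chern
character of $\beta$ is concentrated in degree $2d$.

We compute the restriction of $\beta$ to $\cO_{y'}$ for $y'\in F$. If
$\dim\cO_{y'}\neq2d$, it is zero, because the Chern character is
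injective on $K^0(\cO_{y'})$ and takes values in degree $\dim\cO_{y'}$.
Now let $\dim\cO_{y'}=2d$. The intersection of $\cO_{y'}$ with
$\psi(V_0\times C)$ is the disjoint union of the discs
$\psi(V_0\times\{\ell'\})$, $\ell'\in C\cap\cO_{y'}$, and each of them is
open in the orbit. So the compact set $C\cap\cO_{y'}$ is discrete and has
a finite number $\mu(y')$ of points. At the center of each disc, the
symplectic form of the orbit pulls back to $B_{\ell'}|_V$, up to a fixed
sign. The Pfaffian of this form has constant sign on the connected set
$T$. Hence all discs are oriented alike relative to the symplectic
orientation of $\cO_{y'}$. It follows that $\beta|_{\cO_{y'}}$ is
$\mu(y')$ times a generator. By (\ref{Rank}),
\[
|\rk_{y'}\Theta_{M_F}(\beta)|=
\begin{cases}
\ \mu(y') & \mbox{if} \quad \dim\cO_{y'}=2d \\
\ 0 & \mbox{otherwise} \, .
\end{cases}
\]

The left hand side is locally constant, and $\mu(y)=1$. So there is an
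open neighborhood $U\subseteq F$ of $y$ on which $\dim\cO_{y'}=2d$ and
$\mu(y')=1$. Put $D\doteq T\cap q^{-1}(U)$. Then (i) and (ii) hold, and
$q:D\to U$ is a continuous bijection. It is also open, since
$q(D')=q(\psi(V_0\times D'))$ for every open $D'\subseteq D$.
\end{proof}

To pass from local to global statements we use a theorem of Michael
\cite[Thm.~1.2]{Mi} in the following form. Let $Y$ be a paracompact space
of finite covering dimension and let $M$ be completely metrizable. Let
$y\mapsto S_y$ be a lower semicontinuous map from $Y$ to the nonempty,
closed, contractible subsets of $M$. Suppose that each point of $M$ has
arbitrarily small neighborhoods whose intersection with any $S_y$ is
empty or contractible. Then there is a continuous map $s:Y\to M$ with
$s(y)\in S_y$ for all $y$.

\begin{pro}\label{Bott}
\begin{itemize}
\item[(i)] The space $Y$ has finite covering dimension, and $q:M\to Y$
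has a continuous section.
\item[(ii)] There are classes $\beta_F\in K^0(M_F)$, defined for all
compact $F\subseteq Y$ and compatible with restriction, such that
$\beta_F|_{\cO_y}$ generates $K^0(\cO_y)$ for all $y\in F$.
\end{itemize}
\end{pro}

\begin{proof}
(i) The space $Y$ is separable and metrizable. By
Proposition~\ref{Local}(iii) it is locally homeomorphic to subsets of
$\R^n$, so its dimension is at most $n$. The space $M$ is locally closed
in $\R^n$ and hence completely metrizable. The map $y\mapsto\cO_y$ is
lower semicontinuous since $q$ is open, and its values are closed and
contractible. The neighborhoods $\psi(V_0\times D)$ in
Proposition~\ref{Local} can be made arbitrarily small by shrinking $V_0$
and $D$, and each of them meets any orbit in at most one disc. So
Michael's theorem provides a section $s$.

(ii) Fix a Euclidean structure on $\fg$ and let $W_y$ be the orthogonal
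complement of $\fg_{s(y)}$. By Proposition~\ref{Local}(ii), the rank of
$B_{s(y)}$ is locally constant. So the spaces $W_y$ form a vector bundle
$W$ over $Y$. The forms $B_{s(y)}$ make it a symplectic bundle, and we
choose a compatible complex structure on it. Consider the fibre
preserving map
\[
\gamma:W\to M \, , \qquad \gamma(y,X)\doteq\exp X\cdot s(y) \, .
\]

Given $y_0\in Y$, apply Proposition~\ref{Local} with $\ell=s(y_0)$ and
$V=W_{y_0}$. It identifies a neighborhood of $\ell$ in $M$ with
$V_0\times q(D)$. In this chart $\gamma$ has the form
$(y,X)\mapsto(\kappa(s(y),X),y)$ near $(y_0,0)$, where $\kappa$ is the
$V$--component of the smooth map
$(\ell',X)\mapsto\psi^{-1}(\exp X\cdot\ell')$. One has $\kappa(\ell,X)=X$
for $X\in V_0$. By the inverse function theorem with parameters, $\gamma$
maps a neighborhood of $(y_0,0)$ homeomorphically onto an open subset of
$M$. Since $\gamma$ preserves fibres, it follows that for compact $F$ and
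sufficiently small $\epsilon>0$ it embeds the disc bundle
\[
W_F^\epsilon\doteq\{(y,X)\in W : y\in F \, , \ |X|<\epsilon\}
\]
as an open subset of $M_F$.

Extension by zero is an isomorphism $K^0(W_F^\epsilon)\to K^0(W|_F)$. Let
$\beta_F$ be obtained by transferring the Thom class of the complex
bundle $W|_F$ to $W_F^\epsilon$ and extending it by zero to $M_F$ by means
of $\gamma$. This class does not depend on $\epsilon$, so it is
compatible with restriction. On each orbit it is the extension by zero of
a generator on an open disc. Hence it is a generator there.
\end{proof}

\begin{teo}\label{RR}
Let $G$ be a connected, simply connected nilpotent Lie group and let
$\cB$ be a subquotient of $C^*(G)$ with continuous trace and spectrum
$Y$. Then
\begin{itemize}
\item[(i)] the Dixmier--Douady class of $\cB$ vanishes,
\item[(ii)] the set $Y_0\subseteq Y$ of characters is open and closed,
and
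\[
\cB\cong C_0(Y_0)\oplus C_0(Y\setminus Y_0,\cK(\ell^2)) \, .
\]
\end{itemize}
\end{teo}

\begin{proof}
(i) Write $\cB=\cA_M$ and let $\beta_F$ be the classes of
Proposition~\ref{Bott}(ii). By Theorem~\ref{Thom}, the classes
$\Theta_{M_F}(\beta_F)\in K_0(\cB(F))$ are compatible with restriction.
By (\ref{Rank}) their rank at $y$ is a sign which does not depend on $F$,
and this sign is a locally constant function on $Y$. We multiply the
classes by $-1$ over the open and closed set where it is negative.
Lemma~\ref{RankOne} then gives $\delta(\cB)=0$.

(ii) The set $Y_0$ is open and closed by Proposition~\ref{Local}(ii), and
the algebra $\cB(Y_0)$ is commutative. By~(i) and
Proposition~\ref{Orbit}(i), one has $\cB(Y\setminus Y_0)\cong\cK(E)$ for
a separable continuous field $E$ of infinite dimensional Hilbert spaces.
The base has finite dimension by Proposition~\ref{Bott}(i). Over a
paracompact space of finite dimension every such field is trivial, cf.\
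\cite[10.8.7]{Di}.
\end{proof}

\begin{rem}
The C*--algebra of a connected nilpotent Lie group is a quotient of the
C*--algebra of its universal cover. So Theorem~\ref{RR} holds for all
connected nilpotent Lie groups.
\end{rem}

\section{Conclusions}

We have seen that the length of chains, which measures the dimension in
the case of the resolvent algebra \cite{Bu}, does so for nilpotent Lie
groups as well, once inclusions are replaced by index maps. It recovers
the dimension of the group and of each coadjoint orbit from the Morita
equivalence class of $C^*(G)$. The underlying comparison with
$C_0(\fg^*)$ also explains why the Dixmier--Douady classes vanish. In a
subquotient with continuous trace the orbits fit together locally as a
product, and their symplectic structure supplies a global Thom class.

Two limitations should be stated. The chain lengths involve the K--theory
of the subquotients, so our argument does not show that the topological
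space $\fg^*/G$ alone determines $\dim G$. Moreover, we have not treated
the corresponding questions for exponential solvable groups. There the
orbits need not be closed, and the free nilpotent group used in
Lemma~\ref{Top} is not available. The theory of variable groups
\cite{LeLu} appears to be the natural framework for such an extension.

\end{document}
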